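\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Yy}{\mathcal{Y}}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cdim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Scalar extension for motives of twisted flag varieties]{Canonical dimension and scalar extension for motives of twisted flag varieties}
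\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the field extensions which preserve motivic decompositions of projective homogeneous varieties. Let $X$ be such a variety under an arbitrary semisimple group. We show that an extension which does not change the $*$-action preserves the complete mod $p$ decompositions of all powers of $X$ (for groups of outer type, over all intermediate fields) if and only if it preserves the canonical $p$-dimensions of finitely many flag varieties obtained from $X$ by means of double cosets. If this holds for every prime $p$, then indecomposable summands with integer coefficients remain indecomposable as well.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

In \cite{CM} Chernousov and Merkurjev decomposed the Chow motive of a product of two twisted flag varieties according to double cosets in the Weyl group, and established the Krull--Schmidt theorem for such motives. In particular, with coefficients in $\Fp$ the motive of a twisted flag variety has a unique \emph{complete decomposition}, i.e., a decomposition into indecomposable summands. For groups which become inner over a Galois $p$-extension, Karpenko \cite{K1,K2} identified these summands as twists of \emph{upper motives} of flag varieties. He also showed \cite{K3} that the dimension of an upper motive is the \emph{canonical $p$-dimension} of \cite{BR,KM}. Groups which become inner over an extension of degree prime to $p$ were treated in \cite{DKQ}.

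The complete decomposition depends on the base field, and one would like to know which field extensions leave it unchanged. For generically split varieties of inner type the answer is given by the $J$-invariant of Petrov, Semenov and Zainoulline \cite{PSZ}. De Clercq \cite{DC1} studied the problem, under the name of motivic rigidity, for generalized Severi--Brauer varieties and solved it in several cases; see also \cite{Zh}. The general tools available are the going down theorems of Karpenko \cite[Proposition~4.6]{K4} and De Clercq \cite{DC2}. They descend a summand from $E$ to $F$ provided that it is both the upper and the lower summand of a variety $Y_E$, and that no new cycles become rational on passing from $F(Y)$ to $E(Y)$. However, an extension can preserve all decompositions and still create new rational cycles (Example~\ref{ex:cycles}). On the other hand, it is not enough to preserve the higher Tits $p$-indices of \cite{DG} (Example~\ref{ex:five}).

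Let $G$ be a semisimple algebraic group over a field $F$, let $L/F$ be the minimal Galois extension over which $G$ is of inner type, and let $E/F$ be a field extension such that $L\otimes_FE$ is a field. In the present paper we give a numerical answer to the above problem, with no restriction on $G$, on the Galois group of $L/F$, or on the characteristic.

Let $X$ be a twisted flag variety of $G$. Iterating the double coset construction of \cite{CM}, we attach to $X$ a finite family $\Yy(X)$ of flag varieties (Definition~\ref{dfn:family}). It depends only on the type of $X$ and on the Galois action on the Dynkin diagram. Our main results (Theorems~\ref{thm:main} and~\ref{thm:integral}) are the following.
\begin{itemize}
\item[(A)] Suppose first that $G$ is of inner type. Then $E/F$ preserves the complete decompositions of the mod $p$ motives of all powers of $X$ if and only if
\[
\cd_p(Y_E)=\cd_p(Y)\quad\text{for all }Y\in\Yy(X).
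\]
The same equivalence holds for arbitrary $G$ if both conditions are imposed over all intermediate fields of $L/F$. Moreover, it suffices to check the canonical dimensions over the fixed fields of $p$-subgroups.
\item[(B)] If these conditions hold for every prime $p$, then all indecomposable summands of the \emph{integral} motives of powers of $X$ remain indecomposable over $E$.
\end{itemize}
In particular, for a group of inner type no summand can break up unless the top degree of some upper motive drops. We stress that (A) compares two decompositions and does not compute either of them. Note also that the necessity in (A) concerns the powers of $X$ taken together.

The proof rests on the self-duality of upper motives. The multiplicity of the upper motive of $Y$ in a motive $N$ is the rank of a pairing between two groups of correspondences. In one argument this pairing depends only on a numerical class over $F(Y)$. If the canonical dimension of $Y$ is preserved, then duality gives the same for the other argument. Hence it is enough to count Tate summands over $F(Y)$ and $E(Y)$, and this is done by double cosets. Such Tate summands were used by De Clercq and Qu\'eguiner-Mathieu \cite{DQ} to classify motives over a fixed field. To pass from $p$-groups to an arbitrary Galois group we use relative traces, as in the theory of $G$-algebras of Green and Puig \cite{Th}.

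Section~\ref{sec:prel} collects the results we quote. In Section~\ref{sec:prod} we introduce the family $\Yy(X)$ and describe the summands of powers of $X$. In Section~\ref{sec:mult} we show that canonical dimensions control isotropy over function fields, and we prove a going down theorem for multiplicities. Section~\ref{sec:end} deals with endomorphism rings and contains the proof of (A). Integral motives are treated in Section~\ref{sec:int}. The last Section~\ref{sec:ex} contains applications to quadrics and to Weil transfers, together with the two examples mentioned above.


\section{Preliminaries}\label{sec:prel}

\paragraph{\it Chow motives.}
We fix a prime $p$ and write $\Ch$ for Chow groups modulo $p$. Unless stated otherwise, motives are Chow motives with coefficients in $\Fp$. We use covariant conventions: for smooth projective $F$-varieties $Y$ and $Z$ with $Y$ connected,
\[
\Hom(M(Y)(i),M(Z)(j))=\Ch_{\dim Y+i-j}(Y\times Z).
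\]
The Tate motives are denoted by $\Fp(i)$, the dual of a motive $N$ by $N^*$, and the extension of $N$ to a separable closure by $\overline N$. We write $\rad$ for the Jacobson radical.

A variety is \emph{$p$-isotropic} if it has a closed point of degree prime to $p$, and \emph{$p$-anisotropic} otherwise. A Tate summand of $M(Z)$ gives two cycles on $Z$ with intersection number $1$. Hence the motive of a $p$-anisotropic variety has no Tate summands.

\medskip

\paragraph{\it Flag varieties.}
Let $G$ be a semisimple algebraic group over $F$. Let $L/F$ be the minimal Galois extension such that $G_L$ is of inner type. The group $\Gamma=\Gal(L/F)$ acts on the Dynkin diagram of $G$ by the $*$-action. For a subgroup $H\subseteq\Gamma$ we set $F_H=L^H$.

By a \emph{flag variety over $F_H$} we mean the variety of parabolic subgroups of $G_{F_H}$ of a given type. Types are the $H$-stable subsets of the diagram, and larger types correspond to smaller parabolic subgroups. A flag variety over $F_H$ is geometrically connected over $F_H$, and it is rational over every field over which it has a point. We also regard it as a smooth projective $F$-variety.

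We call a field extension $k/F$ \emph{admissible} if $L\otimes_Fk$ is a field, and we then set $k_H=F_H\otimes_Fk$. In this case $G_k$ has the same group $\Gamma$, and every flag variety over $k_H$ comes from $F_H$. If $k$ is admissible and $Y$ is a flag variety over $F$, then $k(Y)$ is admissible.

\medskip

\paragraph{\it Complete decompositions.}
Let $\Mm$ be the category of direct summands of finite sums of Tate twists of the $F$-motives of flag varieties over the fields $F_H$. It is closed under duality. We use the following results of \cite{CGM,Br,CM}.
\begin{itemize}
\item[(M1)] For $N\in\Mm$ the motive $\overline N$ is a finite sum of Tate motives, and the kernel of $\End(N)\to\End(\overline N)$ consists of nilpotent elements. The same holds with integer coefficients.
\item[(M2)] Every $N\in\Mm$ is a finite sum of motives with local endomorphism rings. These summands are unique up to isomorphism and order.
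\end{itemize}
We denote by $m(V,N)$ the multiplicity of an indecomposable motive $V$ in $N$, and we set $t_i(N)=m(\Fp(i),N)$.

\begin{lem}\label{lem:rank}
Let $V\in\Mm$ be indecomposable and let $\mu\colon\End(V)\to\Fp$ be a ring homomorphism. Then $\mu$ is the only such homomorphism, and $m(V,N)$ is the rank of the pairing
\[
\Hom(V,N)\times\Hom(N,V)\to\Fp,\qquad (f,g)\mapsto\mu(g\circ f).
\]
\end{lem}

\begin{proof}
The ring $\End(V)$ is local, so $\mu$ is the reduction modulo its radical. Write $N=V^{\oplus m}\oplus N'$, where $V$ is not a summand of $N'$. No composite $V\to N'\to V$ is invertible, so the rank is $m$.
\end{proof}

\paragraph{\it Upper motives.}
Let $Y$ be a flag variety over $F$. An endomorphism $a$ of $M(Y)$ acts on $\Ch_0(\overline Y)=\Fp$ by a scalar $\mult(a)$, and $\mult$ is a ring homomorphism. Let $\varepsilon\colon M(Y)\to\Fp$ be given by the structure map and $\eta\colon\Fp\to M(Y)_{F(Y)}$ by the generic point. Then over $F(Y)$ we have
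\begin{equation}\label{eq:mult}
\mult(a)=\varepsilon\circ a\circ\eta .
\end{equation}
Restriction of cycles to the generic fibre of $Y\times Z\to Y$ is surjective. Hence for every $N\in\Mm$ the map
\begin{equation}\label{eq:generic}
\Hom(M(Y)(i),N)\to\Hom(\Fp(i),N_{F(Y)}),\qquad f\mapsto f\circ\eta,
\end{equation}
is surjective.

The \emph{upper motive} $U(Y)$ is the indecomposable summand of $M(Y)$ whose projector has multiplicity $1$. The motive $\overline{U(Y)}$ contains $\Fp(0)$ once, and its other summands are positive twists. If $Y$ is $p$-isotropic over $k$, then $\Fp$ is a summand of $U(Y)_k$. Two flag varieties over $F$ are \emph{$p$-equivalent} if each of them is $p$-isotropic over the function field of the other. This happens if and only if their upper motives are isomorphic \cite[Corollary~2.15]{K1}.

We call a motive \emph{induced} if it is a summand of a Tate twist of the $F$-motive of a flag variety over $F_H$ for some $H\ne\Gamma$. By \cite[Theorem~1.1]{K2} we have:
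\begin{itemize}
\item[(M3)] If $\Gamma$ is a $p$-group, then every indecomposable object of $\Mm$ is induced or is isomorphic to $U(Y)(i)$ for a flag variety $Y$ over $F$.
\end{itemize}

\medskip

\paragraph{\it Canonical dimension.}
The \emph{canonical $p$-dimension} $\cd_p(Y)$ is the least dimension of a closed subvariety of $Y$ which is $p$-isotropic over $F(Y)$, see \cite{KM,K3}. It does not increase under field extensions, and it is the same for $p$-equivalent varieties. The variety $Y$ is \emph{$p$-incompressible} if $\cd_p(Y)=\dim Y$. By \cite[\S5]{K3} we have:
\begin{itemize}
\item[(M4)] If $\Gamma$ is a $p$-group, $Y$ is a flag variety over $F$ and $d=\cd_p(Y)$, then $U(Y)\simeq U(Y)^*(d)$.
\end{itemize}
In particular, $\Fp(d)$ is the highest Tate summand of $\overline{U(Y)}$ and it occurs once. We call $\Fp(0)$ and $\Fp(d)$ the \emph{bottom} and the \emph{top} component of $U(Y)$.


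\section{Products of flag varieties}\label{sec:prod}

\paragraph{\it Double cosets.}
Let $Y$ and $Z$ be flag varieties over $F$. Let $P_Y$ and $P_Z$ be the corresponding standard parabolic subgroups over a separable closure, and let $W_Y$ and $W_Z$ be their Weyl groups inside the Weyl group $W$ of $G$. The geometric $G$-orbits on $Y\times Z$ are indexed by the minimal representatives $u$ of $W_Y\backslash W/W_Z$, and $\Gamma$ permutes these representatives. The parabolic subgroup
\[
R_{\mathrm{unip}}(P_Y)\cdot(P_Y\cap uP_Zu^{-1})\subseteq P_Y
\]
defines a flag variety $Y_u$ over the fixed field of the stabilizer of $u$. Its type contains the type of $Y$, so there is a projection $Y_u\to Y$. The orbit indexed by $u$ is an affine fibration over $Y_u$ of rank $l(u)$, compatibly with the projections to $Y$. This gives decompositions
\begin{align}
M(Y\times Z)&\simeq\bigoplus_u M(Y_u)(l(u)),\label{eq:prod}\\
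M(Z_{F(Y)})&\simeq\bigoplus_u M(Y_u\times_Y\Spec F(Y))(l(u)),\label{eq:fibre}
\end{align}
where $u$ runs over representatives of the $\Gamma$-orbits. The first one is \cite[Proposition~13 and Theorem~16]{CM}. The second one is obtained from the same stratification on the generic fibre; see also \cite{CGM,Br}.

\begin{dfn}\label{dfn:family}
Let $X$ be a flag variety over $F$. We denote by $\Yy(X)$ the smallest set of flag varieties over $F$ which contains $X$ and which, together with any $Y$ and $Z$, contains $Y_u$ for every $\Gamma$-fixed $u\in W_Y\backslash W/W_Z$. We denote by $\Mm(X)$ the category of direct summands of finite sums of Tate twists of the motives $M(X^n)$, $n\ge1$.
\end{dfn}

The set of types occurring in $\Yy(X)$ does not change under admissible extensions. Repeated application of \eqref{eq:prod}, over $F$ and over the fields $F_H$, gives the following.

\begin{lem}\label{lem:powers}
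Each $M(X^n)$ is a sum of induced motives and of Tate twists of motives $M(Y)$ with $Y\in\Yy(X)$. Conversely, $M(Y)\in\Mm(X)$ for every $Y\in\Yy(X)$.\qed
\end{lem}

\paragraph{\it Tate summands.}
For the rest of this section we assume that $\Gamma$ is a $p$-group. We write $Y'>Y$ if the type of $Y'$ strictly contains the type of $Y$.

\begin{lem}\label{lem:tate}
Let $Y\in\Yy(X)$ and let $k\supseteq F(Y)$ be an admissible extension of $F$. Suppose that every $Y'\in\Yy(X)$ with $Y'>Y$ is $p$-anisotropic over $k$. Then
\[
t_i(N_{F(Y)})=t_i(N_k)\quad\text{for all }N\in\Mm(X)\text{ and }i\in\Z.
\]
\end{lem}

\begin{proof}
Both sides are additive in $N$, and the left side never exceeds the right side. So the equality passes to direct summands. By Lemma~\ref{lem:powers} it remains to consider induced motives and the motives $M(Z)$ with $Z\in\Yy(X)$.

If $H\neq\Gamma$, then $k_H/k$ is a field extension of degree divisible by $p$. Therefore a $k_H$-variety is $p$-anisotropic as a $k$-variety. In particular, both sides vanish for induced motives.

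For $M(Z)$ we use \eqref{eq:fibre}. The terms for which $u$ is not fixed by $\Gamma$ are $p$-anisotropic over $k$ by the previous remark. If $u$ is fixed and $Y_u>Y$, then the corresponding term is a closed subvariety of $(Y_u)_{F(Y)}$, so it is $p$-anisotropic over $k$ by assumption. If $u$ is fixed and $Y_u=Y$, then the term is $\Fp(l(u))$. Hence both sides count the fixed $u$ with $Y_u=Y$ and $l(u)=i$.
\end{proof}

We deduce a refinement of (M3).

\begin{lem}\label{lem:summands}
Every indecomposable $N\in\Mm(X)$ is induced or is isomorphic to $U(Y)(i)$ with $Y\in\Yy(X)$.
\end{lem}

\begin{proof}
Suppose that $N$ is not induced. By (M3) we have $N\simeq U(T)(i)$ for a flag variety $T$ over $F$. Set $k=F(T)$, so that $N_k$ has a Tate summand. Then $X$ is $p$-isotropic over $k$. Among the members of $\Yy(X)$ which are $p$-isotropic over $k$ choose one, $Y$, of maximal type.

There is an extension $k'/k$ of degree prime to $p$ such that $k'(Y)/k'$ is purely transcendental. So a projective variety which is $p$-anisotropic over $k$ remains so over $k(Y)$. Thus Lemma~\ref{lem:tate} applies to $k(Y)\supseteq F(Y)$ and shows that $N_{F(Y)}$ has a Tate summand. It follows that $T$ is $p$-isotropic over $F(Y)$. Hence $T$ and $Y$ are $p$-equivalent, and $U(T)\simeq U(Y)$.
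\end{proof}


\section{Multiplicities of upper motives}\label{sec:mult}

In this section $\Gamma$ is a $p$-group and $E/F$ is admissible. Let $Y$ be a flag variety over $F$. The upper motive $U(Y_E)$ is the indecomposable summand of $U(Y)_E$ which contains the bottom component. Applying (M4) over $F$ and over $E$, we see that
\begin{equation}\label{eq:top}
\cd_p(Y_E)=\cd_p(Y)\iff U(Y_E)\text{ contains the top component of }U(Y).
\end{equation}
At this point we do not know that $U(Y)_E$ has no further summands.

\medskip

\paragraph{\it Isotropy.}
We first show that new isotropy over a function field forces a canonical dimension to drop.

\begin{prop}\label{prop:isotropy}
Let $Y'>Y$ be flag varieties over $F$ whose canonical $p$-dimensions are preserved by $E/F$. If $Y'$ is $p$-isotropic over $E(Y)$, then it is $p$-isotropic over $F(Y)$.
\end{prop}

\begin{proof}
The varieties $Y_E$ and $Y'_E$ are $p$-equivalent. Hence $U(Y'_E)\simeq U(Y_E)$, and $Y$ and $Y'$ have the same canonical $p$-dimension $d$ over both fields.

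The projection $Y'\to Y$ induces a morphism $f\colon U(Y')\to U(Y)$ over $F$ which is non-zero on the bottom components. The same is true for the component $U(Y'_E)\to U(Y_E)$ of $f_E$. Its source and target are isomorphic, so by Lemma~\ref{lem:rank} this component is an isomorphism. By \eqref{eq:top} it follows that $f$ is non-zero on the top components.

By (M4) the dual of $f$ gives an $F$-morphism
\[
U(Y)\simeq U(Y)^*(d)\to U(Y')^*(d)\simeq U(Y')
\]
which is non-zero on the bottom components. The resulting morphism $M(Y)\to M(Y')$ takes the generic point of $Y$ to a zero-cycle on $Y'_{F(Y)}$ of degree prime to $p$.
\end{proof}

\paragraph{\it Going down.}
The next result should be compared with \cite[Proposition~4.6]{K4} and \cite{DC2}. It does not require $Y$ to be $p$-incompressible, and its hypothesis over the function field is only numerical.

\begin{prop}\label{prop:down}
Let $Y$ be a flag variety over $F$ and let $N\in\Mm$. Suppose that
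\[
\cd_p(Y_E)=\cd_p(Y)\quad\text{and}\quad t_j(N_{E(Y)})=t_j(N_{F(Y)})\ \text{ for all }j.
\]
Then $m(U(Y_E)(i),N_E)=m(U(Y)(i),N)$ for all $i$.
\end{prop}

\begin{proof}
Twisting $N$, we may assume that $i=0$. Set $U=U(Y)$, $V=U(Y_E)$ and $d=\cd_p(Y)$.

Let $\mu,\nu\colon\End(U_E)\to\Fp$ be the ring homomorphisms given by the action on the bottom and on the top component. By \eqref{eq:top} both components lie in the summand $V$. So $\mu(a)$ and $\nu(a)$ depend only on the component $V\to V$ of $a$, and they define two ring homomorphisms $\End(V)\to\Fp$. Lemma~\ref{lem:rank} gives
\begin{equation}\label{eq:munu}
\mu=\nu\quad\text{on }\End(U_E).
\end{equation}

Consider the pairing
\[
b\colon\Hom(U_E,N_E)\times\Hom(N_E,U_E)\to\Fp,\qquad b(f,g)=\mu(g\circ f).
\]
It depends only on the components of $f$ and $g$ on $V$, so its rank is $m(V,N_E)$. Its restriction to morphisms defined over $F$ has rank $m(U,N)$. Therefore it suffices to prove the following two statements.
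\begin{itemize}
\item[(a)] For every $f$ there is $f_0\in\Hom(U,N)$ with $b(f,g)=b(f_0,g)$ for all $g$.
\item[(b)] For every $g$ there is $g_0\in\Hom(N,U)$ with $b(f,g)=b(f,g_0)$ for all $f$.
\end{itemize}
Here $f$ and $g$ range over morphisms defined over $E$.

(a) Let $\iota\colon U\to M(Y)$ and $\pi\colon M(Y)\to U$ be the inclusion and the projection. Set
\[
x=f\pi\eta\in\Hom(\Fp,N_{E(Y)}).
\]
By assumption the composition pairing $\Hom(\Fp,N)\times\Hom(N,\Fp)\to\Fp$ has the same finite rank over $F(Y)$ and over $E(Y)$. Hence there is $x_0\in\Hom(\Fp,N_{F(Y)})$ such that
\[
yx=yx_0\quad\text{for all }y\in\Hom(N_{E(Y)},\Fp).
\]
By \eqref{eq:generic} we can write $x_0=f'\eta$ with $f'\colon M(Y)\to N$ defined over $F$. Set $f_0=f'\iota$. Using $\mult(\iota\pi)=1$ and \eqref{eq:mult}, we obtain for every $g$
\[
b(f_0,g)=\mult(\iota gf'\iota\pi)=\mult(\iota gf')=(\varepsilon\iota g)x_0=(\varepsilon\iota g)x=\mult(\iota gf\pi)=b(f,g).
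\]

(b) Fix an $F$-isomorphism $\varphi\colon U\to U^*(d)$ and set $N^\vee=N^*(d)$. Since $t_j(N^\vee)=t_{d-j}(N)$ over every field, statement (a) also holds for $N^\vee$. The formulas
\[
g^\vee=g^*(d)\circ\varphi,\qquad f^\vee=\varphi^{-1}\circ f^*(d)
\]
define bijections $\Hom(N,U)\to\Hom(U,N^\vee)$ and $\Hom(U,N)\to\Hom(N^\vee,U)$, both over $F$ and over $E$. Duality interchanges the bottom and the top component. So by \eqref{eq:munu}
\[
\mu(f^\vee\circ g^\vee)=\nu(g\circ f)=\mu(g\circ f).
\]
Thus (b) for $g$ is statement (a) for the morphism $g^\vee$.
\end{proof}

Combining the two propositions, we remove the hypothesis on Tate summands.

\begin{cor}\label{cor:mult}
Suppose that $E/F$ preserves the canonical $p$-dimensions of all members of $\Yy(X)$. Then
\[
m(U(Y_E)(i),N_E)=m(U(Y)(i),N)
\]
for all $Y\in\Yy(X)$, $N\in\Mm(X)$ and $i\in\Z$.
\end{cor}

\begin{proof}
Replacing $Y$ by a $p$-equivalent variety changes neither side. So we may assume that $Y$ has maximal type among the members of $\Yy(X)$ which are $p$-equivalent to it over $F$. Then every $Y'>Y$ in $\Yy(X)$ is $p$-anisotropic over $F(Y)$. By Proposition~\ref{prop:isotropy} it is $p$-anisotropic over $E(Y)$. Lemma~\ref{lem:tate} gives $t_j(N_{F(Y)})=t_j(N_{E(Y)})$ for all $j$, and Proposition~\ref{prop:down} applies.
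\end{proof}


\section{Endomorphism rings}\label{sec:end}

We now allow $\Gamma$ to be arbitrary. Let $E/F$ be admissible.

\medskip

\paragraph{\it Relative traces.}
Fix $N\in\Mm$. We identify the finite rings $\End(\overline N)$ and $\End(\overline{N_E})$. The absolute Galois groups of $F$ and $E$ act on this ring through $\Gamma$. For $H\subseteq\Gamma$ let
\[
A(H)\subseteq B(H)\subseteq\End(\overline N)^H
\]
be the images of $\End(N_{F_H})$ and $\End(N_{E_H})$, respectively. By (M1), passing to these images does not change the quotients by the radicals.

We have $\gamma B(H)=B(\gamma H\gamma^{-1})$ for $\gamma\in\Gamma$, and $B(H)\subseteq B(H')$ for $H'\subseteq H$. Push-forward of cycles shows that the relative trace
\[
\tr_{H'}^H(b)=\sum_{\gamma\in H/H'}\gamma(b)
\]
maps $A(H')$ to $A(H)$ and $B(H')$ to $B(H)$. It is a homomorphism of $B(H)$-bimodules, so it takes two-sided ideals to two-sided ideals.

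\begin{lem}\label{lem:pgroup}
Suppose that $\Gamma$ is a $p$-group and that $E/F$ preserves the canonical $p$-dimensions of all members of $\Yy(X)$. Then for $N\in\Mm(X)$ we have
\[
B(\Gamma)=A(\Gamma)+\rad B(\Gamma)+\sum_{H\subsetneq\Gamma}\tr_H^\Gamma B(H).
\]
\end{lem}

\begin{proof}
The simple factors of $B(\Gamma)/\rad B(\Gamma)$ correspond to the isomorphism classes of indecomposable summands $V$ of $N_E$.

Suppose that $V$ is induced, say a summand of a twist of $M(Z)$ for a flag variety $Z$ over $E_H$. The geometric components of the $E$-variety $Z$ are indexed by $\Gamma/H$. So the identity of $M(\overline Z)$ is the relative trace of the projector onto one component, and this projector is defined over $E_H$. A projector of $N_E$ onto $V$ factors through the twist of $M(Z)$, hence it lies in $\tr_H^\Gamma B(H)$. Therefore the image of this ideal contains the simple factor of $V$.

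It remains to show that $A(\Gamma)$ surjects onto the product of the simple factors of the non-induced $V$. By Lemma~\ref{lem:summands}, applied over $E$, each of them has the form $V\simeq U(Y_E)(i)$ with $Y\in\Yy(X)$. Its factor is the algebra of matrices over $\Fp$ of size $m(V,N_E)$.

Write $N=\bigoplus_jN_j^{\oplus m_j}$ with $N_j$ indecomposable and pairwise non-isomorphic. By Corollary~\ref{cor:mult} the multiplicity of $V$ in $(N_j)_E$ is $1$ if $N_j\simeq U(Y)(i)$, and $0$ otherwise. So $V$ occurs for exactly one index $j=j(V)$. The map $V\mapsto j(V)$ is injective. Indeed, if $U(Y)(i)\simeq U(Y')(i')$, then $i=i'$ and the varieties $Y$, $Y'$ are $p$-equivalent, whence $U(Y_E)\simeq U(Y'_E)$.

Thus the matrices with entries in $\Fp$ acting on $N_{j(V)}^{\oplus m_{j(V)}}$ map onto the factor of $V$. They map to zero in the factors of all other non-induced summands. These endomorphisms are defined over $F$, and the lemma follows.
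\end{proof}

The following lemma is a variant of Puig's criterion for covering homomorphisms of $G$-algebras, see \cite[\S25]{Th}. Our rings are not the full rings of invariants, so we give the proof.

\begin{lem}\label{lem:trace}
Suppose that for every $p$-subgroup $Q\subseteq\Gamma$ we have
\[
B(Q)=A(Q)+\rad B(Q)+\sum_{Q'\subsetneq Q}\tr_{Q'}^QB(Q').
\]
Then $B(\Gamma)=A(\Gamma)+\rad B(\Gamma)$.
\end{lem}

\begin{proof}
Set $A=A(\Gamma)$, $B=B(\Gamma)$ and $I_Q=\tr_Q^\Gamma B(Q)$. If $Q$ is a Sylow $p$-subgroup, then $\tr_Q^\Gamma(1)$ is invertible and $I_Q=B$. So it suffices to show that $I_Q\subseteq A+\rad B$ for every $p$-subgroup $Q$. We use induction on $|Q|$.

Let $J$ be the sum of the ideals $I_{Q'}$ for $Q'\subsetneq Q$. By induction $J\subseteq A+\rad B$. Let $R$ be the ideal $\tr_Q^\Gamma(\rad B(Q))$. For $r,r'\in B(Q)$ the double coset formula gives
\[
\tr_Q^\Gamma(r)\tr_Q^\Gamma(r')=\sum_{\gamma\in Q\backslash\Gamma/Q}\tr_{Q\cap\gamma Q\gamma^{-1}}^\Gamma(r\cdot\gamma(r'))\equiv\sum_{\gamma\in N_\Gamma(Q)/Q}\tr_Q^\Gamma(r\cdot\gamma(r'))\mod J.
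\]
The normalizer $N_\Gamma(Q)$ preserves $\rad B(Q)$. Hence
\[
R^s\subseteq\tr_Q^\Gamma\bigl((\rad B(Q))^s\bigr)+J\quad\text{for all }s\ge1,
\]
and $R$ is nilpotent modulo $J$. Since $B$ is a finite ring, this implies $R\subseteq\rad B+J$. Applying $\tr_Q^\Gamma$ to the hypothesis, we obtain $I_Q\subseteq A+R+J\subseteq A+\rad B$.
\end{proof}

\paragraph{\it The criterion.}
For $H\subseteq\Gamma$ we write $X_H$ for the flag variety $X_{F_H}$. The family $\Yy(X_H)$ and the category $\Mm(X_H)$ are formed over the base field $F_H$, i.e., with $H$ in place of $\Gamma$. We can now state our main result.

\begin{thm}\label{thm:main}
Let $G$ be a semisimple algebraic group over a field $F$, let $X$ be a flag variety of $G$ over $F$, and let $E/F$ be an admissible field extension. For a prime $p$ the following are equivalent.
\begin{enumerate}
\item For every $p$-subgroup $Q\subseteq\Gamma$ and every $Y\in\Yy(X_Q)$ we have
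\[
\cd_p(Y_{E_Q})=\cd_p(Y).
\]
\item For every subgroup $H\subseteq\Gamma$ and every $N\in\Mm(X_H)$, extension of scalars induces an isomorphism
\[
\End(N)/\rad\End(N)\xrightarrow{\ \simeq\ }\End(N_{E_H})/\rad\End(N_{E_H}).
\]
\item For every subgroup $H\subseteq\Gamma$ and every $n\geq1$, each indecomposable summand of $M(X_H^n)$ remains indecomposable over $E_H$.
\end{enumerate}
If these conditions hold, then non-isomorphic objects of $\Mm(X)$ remain non-isomorphic over $E$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Condition (1) is inherited by the base field $F_H$, so we may assume that $H=\Gamma$. Lemma~\ref{lem:pgroup}, applied to $N_{F_Q}$ and $E_Q/F_Q$, gives the hypothesis of Lemma~\ref{lem:trace}. Hence $A(\Gamma)\to B(\Gamma)/\rad B(\Gamma)$ is surjective. Its kernel contains $\rad A(\Gamma)$, because the target is semisimple. The kernel is also a nilpotent ideal, being contained in $\rad B(\Gamma)$. So it equals $\rad A(\Gamma)$.

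$(2)\Rightarrow(3)$: A motive $N$ is indecomposable if and only if $\End(N)/\rad\End(N)$ is a division ring.

$(3)\Rightarrow(1)$: Let $Y\in\Yy(X_Q)$. By Lemma~\ref{lem:powers} and (M2), a twist of $U(Y)$ is a summand of some $M(X_Q^n)$. Hence $U(Y)_{E_Q}$ is indecomposable, i.e., it equals $U(Y_{E_Q})$. Now apply \eqref{eq:top}.

Finally, let $N$ and $N'$ be non-isomorphic indecomposable objects of $\Mm(X)$. Then the semisimple quotient of $\End(N\oplus N')$ has two simple factors. By (2) the same holds over $E$, so $N_E\not\simeq N'_E$. The last assertion follows from this and (M2).
\end{proof}

\begin{rem}\label{rem:all}
The type of every member of $\Yy(X_Q)$ contains the type of $X$. So (1) holds if the canonical $p$-dimensions of all flag varieties over $F_Q$ of such types are preserved. It is enough to check one variety in each $p$-equivalence class.
\end{rem}


\section{Integral motives}\label{sec:int}

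The Krull--Schmidt theorem fails for motives of flag varieties with integer coefficients \cite{CM}. Nevertheless, indecomposability is controlled by the same numbers. The idea of lifting decompositions from finite to integer coefficients goes back to \cite{PSZ}. We use the following fact from the theory of genera of lattices \cite[Theorem~31.12]{CR}.
\begin{quote}
Let $A$ be a $\Z$-order in a finite-dimensional semisimple $\Q$-algebra. Let $P$ be an $A$-lattice such that $P\otimes\Z_p$ is isomorphic to a direct summand of $A\otimes\Z_p$ for every prime $p$. Then the $A$-module $A$ has a direct summand $P'$ with $P'\otimes\Z_p\simeq P\otimes\Z_p$ for every $p$.
\end{quote}

\begin{thm}\label{thm:integral}
Suppose that condition \textup{(1)} of Theorem~\ref{thm:main} holds for every prime $p$. Then every indecomposable summand $N$ of the integral Chow motive of $X^n$, $n\ge1$, remains indecomposable over $E$.
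\end{thm}

\begin{proof}
Let $A\subseteq B$ be the images of $\End(N)$ and $\End(N_E)$ in $\End(\overline N)$. By push-forward from a finite Galois splitting field of $G$, every invariant class has a non-zero multiple defined over $F$. So $A$ and $B$ are $\Z$-orders in the same algebra $S=(\End(\overline N)\otimes\Q)^\Gamma$. This algebra is semisimple, being a product of endomorphism algebras of rational representations of $\Gamma$.

Suppose that $N_E$ is decomposable. By (M1) the ring $B$ contains an idempotent $e\ne0,1$. Fix a prime $p$ and set $A_p=A\otimes\Z_p$ and $B_p=B\otimes\Z_p$. The ring $B/pB$ is a quotient of $\End(N_E)\otimes\Fp$, which is the endomorphism ring of the reduction of $N_E$ modulo $p$. Hence Theorem~\ref{thm:main}(2) shows that $A_p\to B_p/\rad B_p$ is surjective.

Idempotents lift along surjections of finite $\Z_p$-algebras, and idempotents which are congruent modulo the radical are conjugate. So there is a unit $v_p\in B_p$ such that $e_p=v_pev_p^{-1}$ lies in $A_p$. For almost all $p$ we have $A_p=B_p$, and then we take $v_p=1$.

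The lattices $A_pv_pe\subset Se\otimes\Q_p$ agree with the completions of $Ae$ for almost all $p$. Hence they are the completions of an $A$-lattice $P\subset Se$. Each $A_pv_pe=A_pe_pv_p$ is isomorphic to the direct summand $A_pe_p$ of $A_p$. By the quoted fact, the module $A$ has a direct summand of rank $\dim Se$. Since $0<\dim Se<\dim S$, the ring $A$ contains an idempotent different from $0$ and $1$. By (M1) it lifts to $\End(N)$, a contradiction.
\end{proof}


\section{Applications and examples}\label{sec:ex}

For a central simple algebra $D$ we denote by $X(m,D)$ the variety of right ideals of reduced dimension $m$. If $D$ is a division algebra of degree $p^n$, then the varieties $X(p^i,D)$, $0\le i\le n$, are $p$-incompressible \cite[Theorem~4.3]{K1}.

\medskip

\paragraph{\it Quadrics.}
Let $q$ be a non-degenerate quadratic form of dimension $2r+1\ge3$ over a field $F$ of characteristic different from $2$. Let $X_m$, $1\le m\le r$, be the variety of its totally isotropic subspaces of dimension $m$.

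\begin{cor}
A field extension $E/F$ preserves the complete mod $2$ decompositions of all powers of the quadric $X_1$ if and only if it preserves the $r$ numbers
\[
\cd_2(X_1),\ \ldots,\ \cd_2(X_r).
\]
In this case it preserves the complete mod $2$ decomposition of every flag variety of $q$.
\end{cor}

\begin{proof}
The group $SO(q)$ is of inner type. A variety of isotropic flags whose largest member has dimension $m$ is $2$-equivalent to $X_m$. This gives sufficiency and the last assertion, by Remark~\ref{rem:all}.

Let $Y$ be the variety of isotropic flags $V_1\subset\ldots\subset V_m$ with $\dim V_j=j$, where $m<r$. Consider the orbit in $Y\times X_1$ formed by the flags and the isotropic lines $\ell\subset V_m^\perp$ with $\ell\not\subset V_m$. The corresponding variety $Y_u$ parametrizes the flags extended by $V_m+\ell$. So by induction $\Yy(X_1)$ contains a variety $2$-equivalent to each $X_m$, which gives necessity.
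\end{proof}

The next example shows that one can use neither the canonical dimension of $X$ alone, nor the Tits indices over function fields.

\begin{ex}\label{ex:five}
Let $r=2$ and suppose that the even Clifford algebra $D$ of $q$ is a division algebra. Then $X_2\simeq X(1,D)$, so $\cd_2(X_2)=3$. Let $E$ be the function field of $X(2,D)$. The algebra $D_E$ has index $2$, so $\cd_2((X_2)_E)=1$.

The form $q_E$ is anisotropic. Otherwise the threefold $X_1$ would be $2$-equivalent to the $2$-incompressible fourfold $X(2,D)$. Since $D_E$ has index $2$, the form $q_E$ is a neighbour of an anisotropic $3$-fold Pfister form. By Rost's decomposition \cite{Ro}, $M(X_1)_E$ is the sum of a Rost motive of dimension $3$ and a twist of the motive of a conic. In particular, $\cd_2(X_1)=3$ over $E$, and hence over $F$.

Over $F$ the motive $M(X_1)$ is indecomposable. Indeed, by Lemma~\ref{lem:summands} and (M4) each of its indecomposable summands has dimension $3$, so it contains the unique component $\Fp(0)$. Thus the decomposition of $X_1$ changes while $\cd_2(X_1)$ does not. The Witt indices of $q$ over $k$, $k(X_1)$ and $k(X_2)$ are $0$, $1$ and $2$ both for $k=F$ and for $k=E$.
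\end{ex}

One also cannot omit the radicals in Theorem~\ref{thm:main}(2), even after passing to the images in $\End(\overline N)$.

\begin{ex}\label{ex:cycles}
Let $D$ be a division algebra of degree $4$ and exponent $4$, let $X=X(2,D)$, and let $E$ be the function field of $X(1,D^{\otimes2})$. By the index reduction formula \cite{SV} the algebra $D_E$ is a division algebra. So condition (1) holds for $p=2$. The obstruction to the rationality of the hyperplane class $h$ of $\overline X$ is the Brauer class of $D^{\otimes2}$. Hence $h\in\Ch^1(\overline X)$ is defined over $E$ but not over $F$. Multiplication by $h$ gives an element of $B(\Gamma)\setminus A(\Gamma)$ for $N=M(X)\oplus M(X)(1)$.
\end{ex}

\paragraph{\it Weil transfers.}
We finish with groups of outer type. Let $K/F$ be a finite separable extension with Galois closure $L$, and let $D$ be a central division $K$-algebra of degree $p^n>1$. Let $D_1,\ldots,D_r$ be the $L$-algebras obtained from $D$ by the $F$-embeddings $K\to L$. Set $G=R_{K/F}(PGL_1(D))$. Note that in part (a) below the group $\Gamma=\Gal(L/F)$ is arbitrary.

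\begin{cor}
Let $E/F$ be admissible, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] The algebra $D_1\otimes_L\ldots\otimes_LD_r$ is a division algebra over $L\otimes_FE$.
\item[(b)] We have $p=[K:F]=2$, the algebra $D$ has a $K/F$-unitary involution, and $D$ is a division algebra over $K\otimes_FE$.
\end{itemize}
Let $X$ be a flag variety of $G$, for instance $R_{K/F}X(m,D)$. Then every indecomposable summand of the motive of a power of $X$, with coefficients in $\Fp$ or in $\Z$, remains indecomposable over $E$.
\end{cor}

\begin{proof}
We check condition (1) for all primes. The Weil transfer of a zero-cycle of $p$-power degree has $p$-power degree. So all flag varieties of $G$ have such zero-cycles, and their canonical dimensions at the primes different from $p$ vanish.

Let $Y$ be a flag variety over $F_Q$. A central simple algebra has a flag of right ideals of given reduced dimensions if and only if its index divides all of them. Hence $Y$ has points over the same fields as a flag variety $Y'$ over $F_Q$ with
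\[
Y'_L\simeq X(p^{i_1},D_1)\times\ldots\times X(p^{i_r},D_r).
\]

In case (a) we work over $L\otimes_FE$. Fix $j$ and choose a maximal subfield in each $D_s$ with $s\ne j$. Their tensor product is a field which splits these $D_s$, and over which $D_j$ is a division algebra. It follows that $D_j$ remains a division algebra over the function field of the product of the other factors. So each factor is $p$-incompressible over that function field. By \cite{K6}, a product of two projective homogeneous varieties is $p$-incompressible if each of them is so over the function field of the other. By induction on $r$, the variety $Y'$ is $p$-incompressible over $L\otimes_FE$. Hence it is $p$-incompressible over the subfields $F_Q$ and $E_Q$.

In case (b) with $Q=\Gamma$ we have $Y'=R_{K/F}X(2^i,D)$. For a division algebra of $2$-power degree with a unitary involution this variety is $2$-incompressible \cite[Theorem~1.1]{K5}. This applies both over $F$ and over $E$. For $Q=1$ we have $D_2\simeq D_1^{\mathrm{op}}$. So $Y'$ is $2$-equivalent to $X(2^{\min(i_1,i_2)},D)$, which is $2$-incompressible both over $K$ and over $K\otimes_FE$.

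The assertion now follows from Theorems~\ref{thm:main} and~\ref{thm:integral}.
\end{proof}


\begin{thebibliography}{CGM}

\bibitem[BR]{BR} G.~Berhuy, Z.~Reichstein, \emph{On the notion of canonical dimension for algebraic groups}, Adv. Math. 198 (2005).

\bibitem[Br]{Br} P.~Brosnan, \emph{On motivic decompositions arising from the method of Bia{\l}ynicki-Birula}, Invent. Math. 161 (2005).

\bibitem[CGM]{CGM} V.~Chernousov, S.~Gille, A.~Merkurjev, \emph{Motivic decomposition of isotropic projective homogeneous varieties}, Duke Math. J. 126 (2005).

\bibitem[CM]{CM} V.~Chernousov, A.~Merkurjev, \emph{Motivic decomposition of projective homogeneous varieties and the Krull--Schmidt theorem}, Transform. Groups 11 (2006).

\bibitem[CR]{CR} C.~Curtis, I.~Reiner, \emph{Methods of representation theory, Vol.~I}, Wiley, 1981.

\bibitem[DC1]{DC1} C.~De Clercq, \emph{Motivic rigidity of Severi--Brauer varieties}, J. Algebra 373 (2013).

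\bibitem[DC2]{DC2} C.~De Clercq, \emph{A going down theorem for Grothendieck Chow motives}, Q. J. Math. 64 (2013).

\bibitem[DG]{DG} C.~De Clercq, S.~Garibaldi, \emph{Tits $p$-indexes of semisimple algebraic groups}, J. Lond. Math. Soc. 95 (2017).

\bibitem[DKQ]{DKQ} C.~De Clercq, N.~Karpenko, A.~Qu\'eguiner-Mathieu, \emph{A-upper motives of reductive algebraic groups}, arXiv preprint.

\bibitem[DQ]{DQ} C.~De Clercq, A.~Qu\'eguiner-Mathieu, \emph{Higher Tate traces of Chow motives}, arXiv preprint.

\bibitem[K1]{K1} N.~Karpenko, \emph{Upper motives of algebraic groups and incompressibility of Severi--Brauer varieties}, J. Reine Angew. Math. 677 (2013).

\bibitem[K2]{K2} N.~Karpenko, \emph{Upper motives of outer algebraic groups}, in: Quadratic forms, linear algebraic groups, and cohomology, Dev. Math. 18, Springer, 2010.

\bibitem[K3]{K3} N.~Karpenko, \emph{Canonical dimension}, Proceedings of the International Congress of Mathematicians (Hyderabad, 2010), Vol.~II.

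\bibitem[K4]{K4} N.~Karpenko, \emph{Hyperbolicity of orthogonal involutions}, Doc. Math., Extra volume: Andrei A. Suslin's sixtieth birthday (2010).

\bibitem[K5]{K5} N.~Karpenko, \emph{Incompressibility of quadratic Weil transfer of generalized Severi--Brauer varieties}, J. Inst. Math. Jussieu 11 (2012).

\bibitem[K6]{K6} N.~Karpenko, \emph{Incompressibility of products of pseudo-homogeneous varieties}, Canad. Math. Bull. 59 (2016).

\bibitem[KM]{KM} N.~Karpenko, A.~Merkurjev, \emph{Canonical $p$-dimension of algebraic groups}, Adv. Math. 205 (2006).

\bibitem[PSZ]{PSZ} V.~Petrov, N.~Semenov, K.~Zainoulline, \emph{$J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[Ro]{Ro} M.~Rost, \emph{The motive of a Pfister form}, preprint, 1998.

\bibitem[SV]{SV} A.~Schofield, M.~Van den Bergh, \emph{The index of a Brauer class on a Brauer--Severi variety}, Trans. Amer. Math. Soc. 333 (1992).

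\bibitem[Th]{Th} J.~Th\'evenaz, \emph{$G$-algebras and modular representation theory}, Oxford University Press, 1995.

\bibitem[Zh]{Zh} M.~Zhykhovich, \emph{Decompositions of motives of generalized Severi--Brauer varieties}, Doc. Math. 17 (2012).

\end{thebibliography}

\end{document}
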